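\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*\bQ{\mathbb{Q}}
\newcommand*\bZ{\mathbb{Z}}
\newcommand*\bR{\mathbb{R}}
\newcommand*\OK{\mathcal{O}_K}
\newcommand*\Rd{R_{\mathrm{diag}}}
\newcommand*\sD{\sqrt{\Delta}}
\newcommand*\eqdef{\coloneqq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\theenumi{\alph{enumi}}

\begin{document}

\title[Universal forms and the number of indecomposables]{Ranks of universal forms and the number of indecomposable quadratic~integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a real quadratic field of discriminant $\Delta$ with $\iota$ indecomposable integers modulo units.
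We prove that a universal quadratic lattice of rank $r$ over $K$ can exist only if $\iota\leq(\log\Delta)^{O(r^2\log 2r)}$; thus bounded rank forces the class number to be $\Delta^{1/2-o(1)}$.
We also show that the minimal rank of a diagonal universal form is $\iota\Delta^{o(1)}$ for all $K$, which answers a question of Blomer and Kala up to the factor $\Delta^{o(1)}$.
On the other hand, we construct infinitely many fields with $\iota\gg\log\Delta$ that have a classical universal form in $20$ variables.
\end{abstract}

\maketitle

\section{Introduction}

A totally positive definite quadratic form over a totally real number field $K$ is \textsl{universal} if it represents every totally positive integer.
Four squares are universal over $\bQ$, and Maa\ss~\cite{Maa} proved that three squares are universal over $\bQ(\sqrt5)$, but the minimal rank $R(K)$ of a universal lattice is in general poorly understood.
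Recent advances include the proof of Kitaoka's conjecture on ternary forms by Kala, Kominers, Oller, and Yatsyna~\cite{KKOY}, and Yatsyna's theorem that the ranks are unbounded in every degree greater than one~\cite{Ya2}.
The standard obstacles to universality are the \textsl{indecomposables}, that is, the totally positive integers that are not sums of two others.

From now on, let $K$ be real quadratic of discriminant $\Delta$, and let $\iota$ be the number of its indecomposables modulo totally positive units.
Extending a construction of Kim~\cite{Kim}, Blomer and Kala~\cite[Theorem~1]{BK2} proved that the minimal rank $\Rd(K)$ of a diagonal universal form is at most $8\iota$, and so $R(K)\leq 8\iota$.
Much less is known in the opposite direction.
The number $\iota$ is a sum of odd-indexed coefficients of the continued fraction attached to $K$.
For diagonal forms, the lower bounds of~\cite{BK2} either lose a factor equal to the period length, or count only the coefficients exceeding roughly $\Delta^{1/8}$.
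Blomer and Kala therefore asked whether $\Rd(K)\gg\iota$ with an absolute constant~\cite[Section~4]{BK2}.
For arbitrary lattices, large ranks were first obtained in special families~\cite{BK1}.
The short vector method of Yatsyna~\cite{Ya1} and Kala and Tinkov\'a~\cite{KT} applies to every $K$, and it led Kala, Yatsyna, and \.Zmija~\cite{KYZ} to the conclusion that the fields of bounded rank have density zero.
However, this method sees only the largest odd-indexed coefficient, and gains nothing from the length of the period.

Our aim is to decide whether a universal form of small rank forces the field to have few indecomposables.
For diagonal forms we show in Theorem~\ref{thm:diag} that
\[
	\Rd(K)\geq\iota\exp\Bigl(-C\frac{\log\Delta}{\log\log\Delta}\Bigr)
\]
for every $K$, which determines $\Rd(K)$ up to a factor $\Delta^{o(1)}$.
For arbitrary lattices, not necessarily classical or free, we prove in Theorem~\ref{thm:main} that
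\[
	\iota\leq(\log\Delta)^{Cr^2\log 2r},\qquad\text{where } r=R(K).
\]
To our knowledge, this is the first lower bound for $R(K)$ that grows with the period length and holds in every real quadratic field.
It implies that all fields of bounded rank resemble Kim's fields $\bQ(\sqrt{n^2-1})$: their regulators are bounded by a power of $\log\Delta$ and their class numbers are almost as large as possible (Corollary~\ref{cor:class}).
The main step is to show that, for a positive proportion of the vectors representing indecomposables, the Gram matrix is a submatrix of a Hankel matrix.
Its minors then form a set with few products, and such a set of integers of small norm must be small.

Some dependence on $\Delta$ is unavoidable here.
In Theorem~\ref{thm:twenty} we construct infinitely many fields with $R(K)\leq20$ and $\Rd(K)\geq\iota>\frac1{10}\log\Delta$.
Hence neither $\iota$ nor $\Rd(K)$ is bounded in terms of $R(K)$, and for fixed $r\geq20$ a power of $\log\Delta$ is the right kind of bound, although we do not determine the best exponent.
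Finally, Proposition~\ref{prop:shanks} shows that the inequality $\Rd(K)\gg\iota$ is false as soon as certain explicit polynomials take squarefree values.
We can verify this last condition only under the $abc$ conjecture; all our other results are unconditional.

\section{Preliminaries}\label{sec:prelim}

We view $K$ as a subfield of $\bR$ and write $\alpha'$ for the conjugate and $N(\alpha)$ for the norm of $\alpha$.
The totally positive elements of $\OK$ form the set $\OK^+$, and $\varepsilon>1$ generates the group of totally positive units.
A non-zero element or ideal is \textsl{primitive} if no rational integer greater than $1$ divides it.
Indecomposables are primitive, and so are their divisors.
We put
\[
	[\alpha,\beta]\eqdef\frac{\alpha'\beta-\alpha\beta'}{\sD};
\]
this is an alternating form that takes integer values on $\OK$.
All implied constants are absolute unless indicated by a subscript.

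A \textsl{lattice} of rank $r$ is a finitely generated $\OK$-module $L$ spanning an $r$-dimensional $K$-space $KL$, together with a totally positive definite quadratic form $Q$ such that $Q(L)\subset\OK$.
The symmetric bilinear form $B$ with $B(x,x)=Q(x)$ then satisfies $2B(L,L)\subset\OK$.
The lattice is \textsl{classical} if $B(L,L)\subset\OK$ and \textsl{universal} if $\OK^+\subset Q(L)$.
A \textsl{diagonal form} is a form $\sum c_iX_i^2$ on $\OK^r$ with $c_i\in\OK^+$.

Let $\dotsb<\beta_{-1}<\beta_0=1<\beta_1<\dotsb$ be the indecomposables, so that $\beta_j'=\beta_{-j}$ and $\beta_{j+\iota}=\varepsilon\beta_j$.
We need the following facts; the first two are taken from Hejda and Kala~\cite[Lemma~1, Theorem~2]{HK} and the third from Dress and Scharlau~\cite[Theorem~3]{DS}:
\begin{gather}
	\beta_{j-1}+\beta_{j+1}=v_j\beta_j\quad\text{with integers }v_j\geq2,\label{eq:rec}\\
	\text{each $\alpha\in\OK^+$ equals $e\beta_j+f\beta_{j+1}$ for some integers $j$ and $e,f\geq0$},\label{eq:two}\\
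	N(\beta_j)\leq\Delta/4.\label{eq:DS}
\end{gather}
By~\eqref{eq:rec}, the group $\bZ\beta_j+\bZ\beta_{j+1}$ does not depend on $j$, and by~\eqref{eq:two} it is $\OK$. Thus
\begin{equation}\label{eq:basis}
	[\beta_j,\beta_{j+1}]=1.
\end{equation}
There are at most $d(k)$ ideals of norm $k$, where $d$ is the divisor function.
Since the ideals $(\beta_0),\dots,(\beta_{\iota-1})$ are distinct, \eqref{eq:DS} gives the crude bound $\iota\leq\Delta^2$.

We call $\beta_j$ a \textsl{vertex} if $v_j\geq3$; for instance, $\beta_0$ is a vertex, as $v_0=\beta_1+\beta_1'>2$.
If $\beta_j$ and $\beta_{j+u}$ are consecutive vertices, then $\beta_j,\dots,\beta_{j+u}$ is an arithmetic progression whose difference $\gamma$ satisfies $\gamma>0>\gamma'$.
We call $\{\beta_j,\dots,\beta_{j+u-1}\}$ a \textsl{side} of \textsl{length} $u$.
The set $\{\beta_0,\dots,\beta_{\iota-1}\}$ is a disjoint union of sides, and we denote their number by $\nu$.
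The next estimates are standard.

\begin{lemma}\label{lem:side}
\begin{enumerate}
\item If $\beta_i$ lies on a side of length $u$ and difference $\gamma$, then $\beta_i<u\gamma$ and $\beta_i'\gamma<\sD$. In particular, $N(\beta_i)<u\sD$.
\item If $\beta_j$ is a vertex, then $N(\beta_j)<\sD$.
\item We have $\log\varepsilon\leq3\nu\log\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_j$ be the vertex of the side.
Then $\gamma=(v_j-1)\beta_j-\beta_{j-1}>(v_j-2)\beta_j\geq\beta_j$, and so $\beta_i<u\gamma$.
By~\eqref{eq:basis} we have $\sD=\beta_i'\gamma-\beta_i\gamma'>\beta_i'\gamma$, which proves~(a).
For $i=j$ we obtain $(v_j-2)N(\beta_j)<\sD$, whence~(b) and $v_j<\sD+2\leq\Delta$.
Finally, $\beta_{j+u}\leq u\beta_{j+1}<uv_j\beta_j\leq\Delta^3\beta_j$, and (c) follows by multiplying over the $\nu$ sides.
\end{proof}

In Section~\ref{sec:general} we will use two results of additive combinatorics.
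Let $A\subset\bZ^k$ be finite and non-empty, and let $|A+A|\leq\kappa|A|$ with $\kappa\geq2$.
Then $|A-A|\leq\kappa^2|A|$ by Ruzsa's triangle inequality~\cite[Chapter~2]{TV}.
Moreover, a theorem of Gowers, Green, Manners, and Tao~\cite[Theorem~1.3]{GGMT} states that, with constants independent of $k$,
\begin{equation}\label{eq:PFR}
	\text{some affine subspace of dimension $O(\log\kappa)$ contains at least $\kappa^{-O(1)}|A|$ points of $A$.}
\end{equation}

\section{Diagonal forms}\label{sec:diag}

Call an element of $\OK$ \textsl{squarefree} if it is not divisible by the square of a non-unit of $\OK$, and let $\iota^*$ be the number of squarefree elements among $\beta_0,\dots,\beta_{\iota-1}$.
A diagonal form can represent an indecomposable only by a single term $c_ix^2$.
If the indecomposable is squarefree, then it generates the ideal $(c_i)$.
Hence, as in~\cite[Section~4]{BK2}, we have $\Rd(K)\geq\iota^*$, and the task is to estimate $\iota^*$.

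\begin{lemma}\label{lem:count}
For $Y\geq1$, there are $O(Y\nu\log\Delta)$ primitive principal ideals of norm at most $Y\sD$.
\end{lemma}

\begin{proof}
The points $(\alpha,\alpha')$ with $\alpha\in\OK$ form a plane lattice of covolume $\sD$.
A rectangle of area $A$ centred at the origin contains at most $2+2A/\sD$ of its primitive points.
Indeed, if there are more than two, order them by argument; consecutive points then form with the origin non-overlapping triangles of area at least $\sD/2$.

Each ideal in question has a generator $\alpha\in[1,\varepsilon)$.
For some integer $0\leq k<\log\varepsilon$ we then have $|\alpha|\leq\exp(k+1)$ and $|\alpha'|\leq Y\sD\exp(-k)$.
Each of these rectangles contains $O(Y)$ primitive points, and Lemma~\ref{lem:side}(c) bounds the number of rectangles.
\end{proof}

\begin{theorem}\label{thm:diag}
There is an absolute constant $C$ such that every real quadratic field satisfies
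\[
	\iota\exp\Bigl(-C\frac{\log\Delta}{\log\log\Delta}\Bigr)\leq\iota^*\leq\Rd(K)\leq8\iota.
\]
\end{theorem}

\begin{proof}
The last inequality is~\cite[Theorem~1]{BK2}, so only the first one needs a proof.
Let $T$ be the largest number of divisors of a non-zero ideal of norm at most $\Delta^2$.
An ideal of norm $k$ has at most $d(k)^2$ divisors, and so $\log T\ll\log\Delta/\log\log\Delta$.

For $0\leq j<\iota$, write $\beta_j=a_jx_j^2$ with $a_j,x_j\in\OK$ and $a_j$ squarefree.
Then $a_j$ is totally positive, and it is indecomposable, since a decomposition of $a_j$ would give one of $\beta_j$.
Therefore the ideals $(a_j)$ take at most $\iota^*$ values.

We first bound the number of vertices.
Above each split rational prime, choose one of the two prime ideals at random, uniformly and independently.
Call an ideal \textsl{oriented} if all its split prime factors have been chosen.
The primitive ideal $(\beta_j)$ has at most one prime factor above each rational prime, and so it is oriented with probability at least $1/T$.
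We can thus fix the choice so that the set $V$ of indices $0\leq j<\iota$ for which $\beta_j$ is a vertex and $(\beta_j)$ is oriented has at least $\nu/T$ elements.

By the Cauchy--Schwarz inequality, at least $|V|^2/\iota^*$ pairs $(i,j)\in V^2$ satisfy $(a_i)=(a_j)$.
For such a pair, the principal ideal $\mathfrak c\eqdef(a_ix_ix_j)$ satisfies
\[
	\mathfrak c^2=(\beta_i)(\beta_j).
\]
It follows that $\mathfrak c$ is oriented and that it is divisible neither by an inert prime nor by the square of a ramified prime ideal.
Hence $\mathfrak c$ is primitive, and its norm is less than $\sD$ by Lemma~\ref{lem:side}(b).
As $(\beta_i)$ divides $\mathfrak c^2$, each $\mathfrak c$ comes from at most $T$ pairs.
Lemma~\ref{lem:count} now gives $\nu^2/(T^2\iota^*)\ll T\nu\log\Delta$, that is,
\begin{equation}\label{eq:nu}
	\nu\ll\iota^*T^3\log\Delta.
\end{equation}

Let us turn to all the indecomposables.
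Fix an absolute constant $Z$ with $\sum_{k>Z}d(k)/k^2\leq\frac14$, and put $Y\eqdef4(1+2\log\Delta)$.
If $u$ denotes the length of the side containing $\beta_j$, then each index $0\leq j<\iota$ falls under at least one of the following cases.
\begin{itemize}
\item Case $|N(x_j)|\leq Z$.
There are $O(1)$ possible ideals $(x_j)$, and so $O(\iota^*)$ such indices.

\item Case $|N(x_j)|\geq u/Y$.
By Lemma~\ref{lem:side}(a), the primitive ideal $(a_jx_j)$ has norm less than $Y\sD$.
Its square is divisible by $(\beta_j)$ and has norm at most $\Delta^2$ by~\eqref{eq:DS}.
By Lemma~\ref{lem:count}, there are $O(TY\nu\log\Delta)$ such indices.

\item Case $Z<|N(x_j)|<u/Y$.
Fix the side, with difference $\gamma$, and the ideal $\mathfrak x=(x_j)$, of norm $k$.
The ideal $\mathfrak x^2$ is primitive, so that $\mathfrak x^2\cap\bZ=k^2\bZ$, and it is coprime to $\gamma$ by~\eqref{eq:basis}.
Thus it divides $\beta_j+l\gamma$, $l\in\bZ$, only when $k^2\mid l$.
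The number of indices on this side is therefore at most
\[
	\sum_{Z<k<u/Y}d(k)\Bigl(\frac u{k^2}+1\Bigr)\leq\frac u4+\frac uY(1+\log u)\leq\frac u2,
\]
where we used $u\leq\Delta^2$. In total there are at most $\iota/2$ such indices.
\end{itemize}
Together with~\eqref{eq:nu}, this gives $\iota\ll\iota^*+T\nu(\log\Delta)^2\ll\iota^*T^4(\log\Delta)^3$.
\end{proof}

Note that squarefree indecomposables belong to the universality criterion set of $K$, as shown by Kala, Kr\'asensk\'y, and Romeo~\cite[Theorem~4.2]{KKR}.
Theorem~\ref{thm:diag} thus also bounds the size of this set from below.

\section{Arbitrary lattices}\label{sec:general}

In this section $L$ is a universal lattice of rank $r$. We put
\[
	M\eqdef8r^2,\qquad\eta\eqdef\frac1{100M^2},
\]
and fix vectors $x_j\in L$ with $Q(x_j)=\beta_j$.
We begin with a consequence of the short vector method of~\cite{Ya1,KT}.

\begin{lemma}\label{lem:short}
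For all $j$ we have $\beta_{j+1}>(1+1/M)\beta_j$ and $\sD<\beta_j'\beta_{j+1}<M\sD$.
\end{lemma}

\begin{proof}
Let $\beta_j$ lie on a side of length $u$ and difference $\gamma=\beta_{j+1}-\beta_j$.
Since $\gamma>0>\gamma'$, the map $x\mapsto[Q(x),\gamma]$ is a positive definite integer-valued quadratic form on the $\bZ$-module $L$.
Its vectors of value $1$ form a simply laced root system of rank at most $2r$, and by the classification of root systems there are at most $4(2r)^2=2M$ of them.
By~\eqref{eq:basis}, they include $\pm x_i$ whenever $\beta_i$ belongs to the side or is the next vertex.
Hence $u+1\leq M$, and Lemma~\ref{lem:side}(a) gives $\beta_{j+1}<M\gamma$ and $\beta_j'\beta_{j+1}<M\sD$.
The lower bound for $\beta_j'\beta_{j+1}$ follows from~\eqref{eq:basis}.
\end{proof}

The next proposition is the core of the argument.
In its proof it is essential to compare the pairs $(x_j,x_{j+1})$ rather than single vectors, because a basis of $\OK$ excludes very short elements, while one indecomposable does not.

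\begin{proposition}\label{prop:hankel}
There are a set of integers $S\subset[0,\eta^{-1}\log\varepsilon]$ and a map $w\colon S\to L\setminus\{0\}$ such that:
\begin{enumerate}
\item $|S|\geq(2r)^{-O(r)}\iota$ and $|S+S|\leq(2r)^{O(1)}\iota$;
\item $B(w(s),w(\tilde s))$ depends only on $s+\tilde s$;
\item $Q(w(s))\leq2\exp(\eta s)$ and $Q(w(s))'\leq M\sD\exp(-\eta s)$ for all $s\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t\in\bR$ and $\alpha\in K$, let
\[
	\phi_t(\alpha)\eqdef\bigl(\exp(-t)\alpha,\ \exp(t)\alpha'/\sD\bigr)\in\bR^2,
	\quad\text{so that}\quad
	|\det(\phi_t(\alpha),\phi_t(\beta))|=|[\alpha,\beta]|.
\]
We write $\|\cdot\|$ for the maximum norm on $\bR^2$.
Put $t_j\eqdef\frac12\log\beta_{j+1}$. By Lemma~\ref{lem:short},
\begin{equation}\label{eq:box}
	\phi_{2t_j}(\beta_j)\in(0,1)\times(1,M),\qquad\phi_{2t_j}(\beta_{j+1})\in\{1\}\times(0,M).
\end{equation}

As $Q$ is totally positive definite, there are maps $\sigma_1,\sigma_2\colon L\to\bR^r$ that turn $B(x,y)$ and $B(x,y)'$, respectively, into the standard scalar product. Consider the points
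\[
	P_j\eqdef\Bigl(\exp(-t_j)\sigma_1x_j,\ \frac{\exp(t_j)}{\Delta^{1/4}}\sigma_2x_j,\
	\exp(-t_j)\sigma_1x_{j+1},\ \frac{\exp(t_j)}{\Delta^{1/4}}\sigma_2x_{j+1}\Bigr)\in\bR^{4r}.
\]
By~\eqref{eq:box}, each of the four components has Euclidean length at most $\sqrt M$.
The cube $[-\sqrt M,\sqrt M]^{4r}$ can be divided into $(2r)^{O(r)}$ cubes of diameter at most $\eta$.
Hence there is a set $J\subset\{0,\dots,\iota-1\}$ with $|J|\geq(2r)^{-O(r)}\iota$ such that any two points $P_j$ with $j\in J$ are at distance at most $\eta$.

For $i,j\in J$, let
\[
	X_{ij}\eqdef2B(x_i,x_j)\in\OK,\qquad Y_{ij}\eqdef2B(x_{i+1},x_{j+1})\in\OK,\qquad\phi_{ij}\eqdef\phi_{t_i+t_j}.
\]
The coordinates of $\phi_{ij}(X_{ij})$ and $\phi_{ij}(Y_{ij})$ are twice the scalar products of the corresponding components of $P_i$ and $P_j$.
For all $i,j,k,l\in J$ we therefore have
\begin{equation}\label{eq:close}
	\|\phi_{ij}(X_{ij})\|\leq2M,\qquad\|\phi_{ij}(X_{ij})-\phi_{kl}(X_{kl})\|\leq4\eta M,
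\end{equation}
and the same holds with $Y$ in place of $X$.
Consequently, $[X_{ij},Y_{ij}]$ differs from $[X_{ii},Y_{ii}]=4$ by at most $32\eta M^2<1$, and so $X_{ij},Y_{ij}$ are linearly independent over $\bQ$.
If $0\neq\alpha\in\OK$, then one of the integers $[\alpha,X_{ij}]$, $[\alpha,Y_{ij}]$ is non-zero, while both have absolute value at most $4M\|\phi_{ij}(\alpha)\|$. Thus
\begin{equation}\label{eq:gap}
	\|\phi_{ij}(\alpha)\|\geq\frac1{4M}\quad\text{for all }0\neq\alpha\in\OK.
\end{equation}

Suppose that $|t_i+t_j-t_k-t_l|\leq\eta$.
Then $\|\phi_{ij}(X_{kl})-\phi_{kl}(X_{kl})\|\leq2M(\exp(\eta)-1)\leq4\eta M$, and~\eqref{eq:close} gives $\|\phi_{ij}(X_{ij}-X_{kl})\|\leq8\eta M<1/(4M)$.
In view of~\eqref{eq:gap}, we have proved that
\begin{equation}\label{eq:rigid}
	|t_i+t_j-t_k-t_l|\leq\eta\quad\text{implies}\quad X_{ij}=X_{kl}.
\end{equation}

Next we locate the sums $t_i+t_j$. Let $\alpha\eqdef X_{ij}+Y_{ij}$.
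When $i=j$, both coordinates of $\phi_{ij}(\alpha)$ exceed $2$ by~\eqref{eq:box}; in general they therefore lie in $[1,4M]$ by~\eqref{eq:close}.
In particular, $\alpha$ is totally positive, and so $\alpha=e\beta_k+f\beta_{k+1}$ as in~\eqref{eq:two}.
Adding the two coordinates and using~\eqref{eq:gap}, we get $(e+f)/(4M)\leq8M$.
The largest indecomposable $\beta_l$ that occurs in this expression with a non-zero coefficient thus satisfies $\alpha/(32M^2)\leq\beta_l\leq\alpha$, whence
\begin{equation}\label{eq:sums}
	|t_i+t_j-\log\beta_l|\leq\log(32M^2).
\end{equation}
Since $\log\beta_0<t_i+t_j\leq\log\beta_\iota$, inequality~\eqref{eq:sums} also holds for some $l$ with $0\leq l\leq\iota$.

Finally, put $s_j\eqdef\lfloor2t_j/\eta\rfloor$.
These integers are distinct, because $2(t_{j+1}-t_j)>\log(1+1/M)>\eta$.
Let $S\eqdef\{s_j:j\in J\}$ and $w(s_j)\eqdef x_j$.
We have $0\leq2(t_i+t_j)/\eta-(s_i+s_j)<2$.
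Hence~\eqref{eq:sums} gives $|S+S|\leq(\iota+1)(4\eta^{-1}\log(32M^2)+3)$, which proves~(a), and~\eqref{eq:rigid} gives~(b).
Part~(c) follows from~\eqref{eq:box}.
\end{proof}

We now find many translates of a single basis among the vectors $w(s)$.

\begin{lemma}\label{lem:pattern}
There are a subspace $U\subset KL$ of dimension $m\geq1$, integers $p_1,\dots,p_m$, and a set $E\subset S$ with $|E|\geq(2r)^{-O(r^2)}\iota$ such that for each $y\in E$, the numbers $y+p_a$ lie in $S$ and the vectors $w(y+p_1),\dots,w(y+p_m)$ form a basis of $U$.
\end{lemma}

\begin{proof}
For a $K$-subspace $U$, let $S_U\eqdef\{s\in S:w(s)\in U\}$.
Choose $U$ so that $2^{-\dim U}|S_U|$ is maximal.
Then $m\eqdef\dim U\geq1$ and $|S_U|\geq2^{1-r}|S|$, and every proper subspace $W\subset U$ satisfies $|S_W|\leq|S_U|/2$.
Selecting the vectors one by one, we obtain at least $(|S_U|/2)^m\geq(2^{-r}|S|)^m$ tuples $(y_1,\dots,y_m)\in S^m$ that are mapped by $w$ to a basis of $U$.

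By Proposition~\ref{prop:hankel}(a) and Ruzsa's inequality, $|S-S|\leq(2r)^{O(r)}|S|$.
The tuple of differences $(y_1-y_1,\dots,y_m-y_1)$ takes at most $|S-S|^{m-1}$ values, and so one value $(p_1,\dots,p_m)$ occurs at least $(2r)^{-O(r^2)}|S|$ times.
Let $E$ be the set of the corresponding numbers $y_1$.
\end{proof}

It remains to pass to determinants and their prime factorizations.
The use of valuations to show that a set with few products has small dimension is familiar from the sum--product problem, see Chang~\cite{Cha}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that if a real quadratic field admits a universal lattice of rank $r$, then
\[
	\iota\leq(\log\Delta)^{Cr^2\log2r}.
\]
\end{theorem}

\begin{proof}
If $r>\log\Delta$, then $\iota\leq\Delta^2\leq(\log\Delta)^{5r}$, as $\Delta\geq5$. Assume therefore that $r\leq\log\Delta$.
In the notation of Lemma~\ref{lem:pattern}, for $y,z\in E$ put
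\[
	G(y,z)\eqdef\det\bigl(2B(w(y+p_a),w(z+p_b))\bigr)_{1\leq a,b\leq m},\qquad g(y)\eqdef G(y,y)\in\OK^+.
\]
Both $m$-tuples of vectors are bases of the same space, and so $g(y)g(z)=G(y,z)^2$.
By Proposition~\ref{prop:hankel}(b), it follows that
\begin{equation}\label{eq:product}
	g(y)g(z)\text{ depends only on }y+z.
\end{equation}

Let $\ell(y)\eqdef\eta(my+p_1+\dots+p_m)$ and $H\eqdef r\log(8M\sD)$.
Hadamard's inequality and Proposition~\ref{prop:hankel}(c) give $g(y)\leq4^m\exp(\ell(y))$ and $g(y)'\leq(2M\sD)^m\exp(-\ell(y))$.
Since $g(y)g(y)'\geq1$, we obtain
\begin{equation}\label{eq:height}
	\log N(g(y))\leq H\quad\text{and}\quad|\log g(y)-\ell(y)|\leq H.
\end{equation}

We claim that each ideal occurs as $(g(y))$ for at most $(2r)^{O(1)}H$ elements $y\in E$.
If $(g(y))=(g(z))$, then $g(y)/g(z)$ is a power of $\varepsilon$, and so by~\eqref{eq:height} there is an integer $k$ with
\[
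	|\eta m(y-z)-k\log\varepsilon|\leq2H.
\]
As $|\eta m(y-z)|\leq m\log\varepsilon$, this inequality also holds for some $k$ with $|k|\leq m$.
For given $z$, this leaves at most $(2m+1)(4H/\eta+1)$ values of $y$, as claimed.

Let $A$ be the set of the integer vectors $\bigl(y,(\operatorname{ord}_{\mathfrak p}g(y))_{\mathfrak p}\bigr)$ with $y\in E$, where $\mathfrak p$ runs through the prime ideals dividing $\prod_{z\in E}g(z)$.
By~\eqref{eq:product},
\[
	|A+A|=|E+E|\leq|S+S|\leq(2r)^{O(r^2)}|A|.
\]
By~\eqref{eq:PFR}, there is a subset $A_0\subset A$ with $|A_0|\geq(2r)^{-O(r^2)}\iota$ that lies in an affine subspace of dimension $n=O(r^2\log2r)$.
After deleting the first coordinate, we get a subset of an affine space of dimension at most $n$, and the points of such a space are determined by a suitable fixed set of at most $n$ coordinates.
Each valuation is an integer in $[0,2H]$ by~\eqref{eq:height}.
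Thus the elements of $A_0$ give at most $(2H+1)^n$ different ideals $(g(y))$, and the claim yields
\[
	\iota\leq(2r)^{O(r^2)}(2H+1)^{O(r^2\log2r)}.
\]
Both $2r$ and $2H+1$ are at most $(\log\Delta)^{O(1)}$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:class}
If $K$ admits a universal lattice of rank $r$, then $\log\varepsilon$ and $\Rd(K)$ are at most $(\log\Delta)^{O(r^2\log2r)}$, and the class number satisfies $h_K\gg_{r,\delta}\Delta^{1/2-\delta}$ for every $\delta>0$.
\end{corollary}

\begin{proof}
We have $\log\varepsilon\leq3\iota\log\Delta$ by Lemma~\ref{lem:side}(c), and $\Rd(K)\leq8\iota$.
The class number formula gives $2h_K\log\varepsilon\geq\sD\,L(1,\chi_\Delta)$, and $L(1,\chi_\Delta)\gg_\delta\Delta^{-\delta/2}$ by Siegel's (ineffective) theorem~\cite{Sie}.
\end{proof}

Note that Theorem~\ref{thm:main} gives $R(K)\gg\sqrt{\log\iota}/\log\log\Delta$ for all $K$.
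We do not know whether $R(K)\geq\iota^c\Delta^{-o(1)}$ for some constant $c>0$.

\section{Small ranks with many indecomposables}\label{sec:examples}

To show that our bounds must depend on $\Delta$, we will prescribe the numbers $v_j$.
The following standard criterion lets us recognize the indecomposables.

\begin{lemma}\label{lem:recognize}
Let $\gamma_j\in\OK^+$, $j\in\bZ$, satisfy $\gamma_0=1$, $[\gamma_0,\gamma_1]=1$, and $\gamma_{j-1}+\gamma_{j+1}=c_j\gamma_j$ with integers $c_j\geq2$.
Assume that $\gamma_{j+n}=\zeta\gamma_j$ for all $j$, where $n\geq1$ and $\zeta>1$ is a unit.
Then $\gamma_j=\beta_j$ for all $j$.
\end{lemma}

\begin{proof}
The recurrence gives $[\gamma_j,\gamma_{j+1}]=1$, so the ratios $\gamma_j/\gamma_j'$ increase; by periodicity they run from $0$ to $\infty$.
Hence every element of $\OK^+$ is a non-negative integral combination of two consecutive terms, and there are no indecomposables outside the sequence.
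For fixed $j$, the integers $\lambda_i\eqdef[\gamma_i,\gamma_{j+1}-\gamma_j]$ satisfy the same recurrence and $\lambda_j=\lambda_{j+1}=1$.
As $c_i\geq2$, they do not decrease when $i$ moves away from $j$ and $j+1$.
Thus $[\alpha,\gamma_{j+1}-\gamma_j]\geq1$ for all $\alpha\in\OK^+$, which shows that $\gamma_j$ is indecomposable.
The ratios $\beta_j/\beta_j'$ also increase, and so the two numberings agree.
\end{proof}

Our first construction places a copy of the totally positive integers of $\bQ(\sqrt5)$ inside $\OK^+$, preserving addition only.
The fields come from the classical families with a prescribed symmetric part of the period, whose squarefree members were studied by Friesen~\cite{Fri}.
We include the sieve, because we need to control the discriminant.

\begin{theorem}\label{thm:twenty}
For each $n\geq6$ divisible by $3$, there is a real quadratic field with $\iota=n$, $\log\Delta<10n$, and $\Rd(K)\geq n$ that has a classical universal form in $20$ variables.
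\end{theorem}

\begin{proof}
Let $\varphi\eqdef(1+\sqrt5)/2$, let $F_k$ be the Fibonacci numbers, and put $p\eqdef F_{2n-2}$, $q\eqdef F_{2n-3}$, $w\eqdef F_{2n-4}$.
Then $q^2-pw=1$, and $p\geq55$ is odd. For an integer $t$, let
\[
	v\eqdef qw+pt,\qquad m\eqdef w^2+qt,\qquad\Delta(t)\eqdef v^2-4m=p^2t^2+2q(pw-2)t+w^2(q^2-4).
\]
This polynomial has discriminant $16$, so it is a product of two factors $f_i(t)=a_it+c_i$ with positive integer coefficients and $a_1c_2-a_2c_1=\pm4$.
In particular, if $\ell$ is an odd prime and $\ell^2\mid\Delta(t)$, then $\ell^2$ divides one of the factors, which happens for at most two classes of $t$ modulo $\ell^2$.
There are at least $(p^4-1)/2$ integers $t\in(p^4,2p^4]$ for which $v$ is odd, and they satisfy $f_i(t)\leq3p^6$.
The number of those for which $\Delta(t)$ is not squarefree is at most
\[
	\sum_{3\leq\ell\leq\sqrt3p^3}2\Bigl(\frac{p^4}{2\ell^2}+1\Bigr)<\frac{p^4}4+4p^3<\frac{p^4-1}2.
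\]
We can therefore fix $t$ in this range so that $\Delta=\Delta(t)\equiv1\pmod4$ is squarefree.
Then $p^5<v\leq3p^5$ and $p\leq\varphi^{2n-3}$, whence $\log\Delta<10n$.
Let $\theta$ be the larger root of $X^2-vX+m$ and $K\eqdef\bQ(\theta)$.
Since $v>m+1$, we have $\theta>1>\theta'>0$; moreover, $\OK=\bZ[\theta]$.

Let us determine the indecomposables. In $\bZ[\varphi]$, consider
\[
	b_0\eqdef-\varphi,\qquad b_j\eqdef\varphi^{2j}\quad(1\leq j\leq n-1),\qquad b_n\eqdef\varphi^{2n-1}.
\]
The sum $b_{j-1}+b_{j+1}$ equals $2b_j$ for $j=1,n-1$ and $3b_j$ for $2\leq j\leq n-2$.
Let $\pi\colon\bZ[\varphi]\to\OK$ be the additive isomorphism with $\pi(b_0)=1$ and $\pi(b_1)=\theta$, and let $\gamma_j\eqdef\pi(b_j)=p_j\theta-q_j$.
Here $(p_0,q_0)=(0,-1)$, $(p_n,q_n)=(p,q)$, and $(p_j,q_j)=(F_{2j-1},F_{2j-2})$ otherwise.
From $q^2-pw=1$ we compute
\[
	N(\gamma_n)=p^2m-pqv+q^2=1,\qquad\gamma_n\theta'=pm-q(v-\theta)=q\theta-w=\gamma_{n-1}.
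\]
Extend the sequence by $\gamma_{j+n}=\gamma_n\gamma_j$.
Then $\gamma_{-1}=\theta'$, so the recurrence of Lemma~\ref{lem:recognize} holds with the periodic coefficients
\[
	(c_0,\dots,c_{n-1})=(v,2,3,\dots,3,2).
\]
By the recurrence, $1=\gamma_0<\gamma_1<\dotsb$ and $1=\gamma_0'<\gamma_{-1}'<\dotsb$; thus $\gamma_n>1$, and all $\gamma_j$ are totally positive by periodicity.
Lemma~\ref{lem:recognize} gives $\gamma_j=\beta_j$, and $\iota=n$, because $\gamma_n$ is a unit and the coefficients have no shorter period.

We now construct the form. Denote the conjugation of $\bQ(\sqrt5)$ by a bar.
The points $(b_0,\bar b_0)$ and $(b_n,\bar b_n)$ have signs $(-,+)$ and $(+,-)$, and $\bar b_0b_n-b_0\bar b_n=\varphi^{2n-2}-\varphi^{2-2n}>0$.
By Cramer's rule, every non-zero point of the closed positive quadrant is a linear combination of these two points with positive coefficients.
It follows that $(X+Y\varphi)^2=\lambda(X,Y)b_0+\mu(X,Y)b_n$ with positive definite rational binary forms $\lambda,\mu$.
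Hence the classical binary form
\[
	\psi(X,Y)\eqdef\pi(1)X^2+2\pi(\varphi)XY+\pi(\varphi^2)Y^2=\lambda(X,Y)+\varepsilon\mu(X,Y)
\]
over $\OK$ is totally positive definite.
Every totally positive $z\in\bZ[\varphi]$ is a sum of three squares in $\bZ[\varphi]$~\cite{Maa}, and so $\Psi\eqdef\psi\perp\psi\perp\psi$ represents $\pi(z)$.
Thus $\Psi$ represents all non-negative integral combinations of $\beta_1,\dots,\beta_{n-1}$.
With $I_4$ denoting the sum of four squares, the form
\[
	I_4\perp\Psi\perp\varepsilon I_4\perp\varepsilon\Psi
\]
in $20$ variables therefore represents $e\beta_j+f\beta_{j+1}$ for all $0\leq j<n$ and $e,f\geq0$.
Its set of values is stable under multiplication by $\varepsilon^{\pm1}$, so it is universal by~\eqref{eq:two}.

To see that $\Rd(K)\geq n$, it suffices to show that $\beta_0,\dots,\beta_{n-1}$ lie in distinct square classes.
Suppose that $\beta_i\beta_j=\xi^2$ with $0\leq i,j<n$, where $\xi=a\theta+c$ and $a,c\in\bZ$.
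Then $|\xi|\leq\beta_n<p(\sD+1)$ and $|\xi'|\leq1$, so that $|a|=|\xi-\xi'|/\sD\leq2p$ and $|c|\leq3p$.
The polynomial
\[
	(p_iX-q_i)(p_jX-q_j)-(aX+c)^2
\]
vanishes at $\theta$, and so it is an integer multiple of $X^2-vX+m$.
Its middle coefficient has absolute value at most $14p^2<v$, hence the polynomial is zero.
Taking discriminants gives $p_iq_j=p_jq_i$.
The primitive elements $\beta_i,\beta_j$ are then proportional over $\bQ$, and so $i=j$.
\end{proof}

For diagonal forms the saving has to come from indecomposables with large square factors.
These occur for generalized Shanks discriminants, whose periods are known to be built from the powers of one element of small norm (see~\cite{PPW} and the references there).

\begin{proposition}\label{prop:shanks}
Let $k\geq3$, let $x\geq2$ be even, and assume that $\Delta=(x^k-x-1)^2-4x$ is squarefree.
Then $K=\bQ(\sD)$ satisfies $\iota=2k-1$ and $\Rd(K)\leq24$.
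\end{proposition}

\begin{proof}
Let $\alpha$ be the larger root of $X^2-(x^k-x-1)X+x$, so that $\alpha>1>\alpha'>0$ and $\OK=\bZ[\alpha]$.
Put $\rho_j\eqdef(\alpha+1)(\alpha/x)^j$. As $(\alpha+1)(\alpha+x)=x^k\alpha$, we have
\[
	\alpha^j+\alpha^{j+1}=x^j\rho_j,\qquad\rho_{j-1}+\rho_j=x^{k-j}\alpha^j.
\]
Hence $\rho_j\in\OK^+$ for $0\leq j\leq k$.
Moreover, $N(\rho_j)=x^{k-j}$, so $\zeta\eqdef\rho_k>1$ is a unit, and $\rho_j=\zeta(\alpha')^{k-j}$.
Extend the sequence
\[
	1,\ \alpha,\ \rho_1,\ \alpha^2,\ \rho_2,\ \dots,\ \alpha^{k-1},\ \rho_{k-1}
\]
in both directions by multiplying by powers of $\zeta$.
By the relations above, it satisfies the recurrence of Lemma~\ref{lem:recognize}.
The coefficient is $x^k-x-1$ at $1$, it is $x^{k-1}-1$ at $\alpha$ and at $\rho_{k-1}$, and it is $x^j$ and $x^{k-j}$ at the remaining $\rho_j$ and $\alpha^j$, respectively.
The only unit among the $2k-1$ displayed terms is $1$, and so $\zeta=\varepsilon$ and $\iota=2k-1$.

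Each indecomposable is the product of a square in $\OK$ and an element $a\in\{1,\alpha,\alpha',\varepsilon,\varepsilon\alpha,\varepsilon\alpha'\}$, with different $a$ for consecutive indecomposables.
By~\eqref{eq:two}, the orthogonal sum of the six forms $aI_4$ is universal.
\end{proof}

Note that the substitution $x=z^2$ turns $(x^k-x-1)^2-4x$ into the product of the four trinomials $z^k\pm z\pm1$.
A repeated root of one of them would be an algebraic integer with $kz^{k-1}=\pm1$, and a common root of two of them would lie in $\{0,\pm1\}$; neither is possible.
Our polynomial is thus separable, and it takes the value $1$ at $x=0$.
Granville~\cite{Gra} proved that, under the $abc$ conjecture, every separable integer polynomial without a fixed square divisor is squarefree at a positive proportion of the positive integers.
Applying this after the substitution $x=2y$, for each $k$, we conclude that the $abc$ conjecture implies $\inf_K\Rd(K)/\iota=0$.
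Under that conjecture, the factor in Theorem~\ref{thm:diag} therefore cannot be replaced by a constant.

\end{document}
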